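# Backward doubly stochastic equations with nonlinear Skorohod noise: global solutions for every Hurst parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and León solved backward doubly stochastic equations driven by a fractional Brownian motion with $H<1/2$, in the extended divergence sense, when the noise coefficient is $\gamma_sY_s$ with $\gamma$ deterministic. We remove the linearity. For every $H\in(0,1)$, every horizon and drivers affine in $Z$, the equation with a nonlinear coefficient $g(X_s,Y_s)$ has a unique entropy solution. This also gives global solutions of scalar Skorohod SDEs and SPDEs with nonlinear noise. For linear noise and general Lipschitz drivers, we extend the Jing–León theorem to random $\gamma$.

## 1. Introduction

Let $B$ be a fractional Brownian motion (fBm) with Hurst parameter $H$, and let $W$ be an independent Brownian motion. We study

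$$Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+\int_t^T g_s(Y_s)\,\delta B_s-\int_t^T Z_s\,dW_s. \tag{1}$$

Here $\delta B$ is the Skorohod integral, extended as in [CN]. Reversing time gives the convention of [JL].

**Known results.** The case $H=1/2$ is due to Pardoux and Peng [PP]. For $H\ne1/2$, the best results I know are the following.

- *Linear noise.* Jing and León [JL] solve (1) for $H<1/2$, Lipschitz $f$ and $g_s(y)=\gamma_sy$ with $\gamma$ deterministic. They use Buckdahn's Girsanov method [Bu], and note that it restricts them to linear noise. Jien and Ma [JM] treat forward equations with linear noise and random coefficients. Linear backward equations with space-time fractional noise are studied in [HLM].
- *Nonlinear noise.* Hu [Hu] solves the forward Skorohod equation, without $W$, for $H>1/2$ and up to a positive random time. His global results concern linear noise.
- *Pathwise integrals.* Nonlinear coefficients are treated in [J, DF]. That is a different equation: for $H\neq1/2$ the Skorohod correction contains the Malliavin derivative of the unknown.

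**New results.** Theorem 1 gives global existence, uniqueness of entropy solutions and a comparison principle for nonlinear $g$ and all $H$. To my knowledge, global existence is new even for $dx=\sin x\,\delta B$. Corollary 2 treats SDEs and SPDEs. Theorem 3 extends the existence and uniqueness theorem of [JL] to random $\gamma$ and all $H$.

I do not treat equations in which $g$ is nonlinear and $f$ is also nonlinear in $z$. For nonlinear $g$, I do not claim uniqueness without an entropy or regularity condition.

**Method and credit.** Since $\delta$ is a divergence, (1) is a scalar conservation law on Gaussian space. Its first-order hyperbolic character was used in [Hu, S]. We use Kruzhkov's $L^1$ method [Kr], with an entropy condition modelled on [Be, PS]. Finite-dimensional conservation laws with rough fluxes are studied in [LPS]. We also use the Doss–Sussmann flow. The main new step is Proposition 6, a bound on viscous approximations that is independent of the dimension.

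## 2. Setting and results

### The noise

We use Ndaoud's expansion of fBm [N]. Put $k(t)=H\operatorname{sgn}(t)|t|^{2H-1}$ and $\lambda_j=j\pi/T$. Put $c_0=0$ if $H\le1/2$, and $c_0=HT^{2H-2}$ otherwise. Define

$$c_j=\frac2T\int_0^T(k(t)-c_0t)\sin\lambda_jt\,dt,\qquad k_n(t)=c_0t+\sum_{j=1}^nc_j\sin\lambda_jt .$$

All $c_j$ are nonnegative. For $H\le1/2$ this holds because $k$ is positive and nonincreasing on $(0,T]$. For $H>1/2$, integrate by parts twice and use the same property of $-k''$.

Since $k\in L^p$ for some $p>1$, M. Riesz's theorem on the $L^p$ convergence of Fourier series gives

$$k_n\to k\quad\text{in }L^1(0,T).\tag{2}$$

For $H>1/2$, likewise $k_n'\to k'$ in $L^1$. Define

$$h_t=\Big(\sqrt{c_0}\,t,\ \big(\sqrt{c_j/\lambda_j}\,\sin\lambda_jt,\ \sqrt{c_j/\lambda_j}\,(1-\cos\lambda_jt)\big)_{j\ge1}\Big).$$

Let $P_n$ be the projection on the first $2n+1$ coordinates, and let $e^n_t=P_nh_t$. Direct computation gives

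$$|e^n_s-e^n_t|^2=2\int_0^{s-t}k_n,\qquad \dot e^n_t\cdot(e^n_s-e^n_t)=k_n(s-t).\tag{3}$$

Hence $h_t\in\mathfrak H:=\ell^2$ and $|h_s-h_t|=|s-t|^H$.

Give $\Omega'=\mathbb R^{\mathbb N}$ the standard Gaussian measure, with σ-field $\mathcal B$ and expectation $E'$. Set $B(\ell)=\sum_i\ell_i\omega_i$ for $\ell\in\mathfrak H$. Then $B_t=B(h_t)$ is an fBm. Write

$$\mathfrak H_t=\overline{\operatorname{span}}\{h_s-h_t:s\ge t\},\qquad \mathcal B_t=\sigma(B_s-B_t:s\ge t).$$

On an independent factor, $W$ is a $d$-dimensional Brownian motion with the martingale representation property in a filtration $(\mathcal F_t)$. All σ-fields are completed, and $E$ is the full expectation.

### Solutions

Let $\mathcal D$ be the space of $\ell\in\mathfrak H$ for which $s\mapsto\ell\cdot h_s$ is absolutely continuous, with derivative $\dot\ell\in L^2(0,T)$. It contains all finitely supported sequences. Let $\mathcal S$ consist of the variables $F=\varphi(B(\ell_1),\dots,B(\ell_j))$ with $\varphi\in C_b^\infty$ and $\ell_i\in\mathcal D$. Put $\dot D_sF=\sum_i\partial_i\varphi\;\dot\ell_i(s)$.

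A **solution** of (1) is a $(\mathcal B\vee\mathcal F_t)$-progressive pair $(Y,Z)$, integrable on $[0,T]\times\Omega$, such that for all $F\in\mathcal S$ and all $t$,

$$E'[FY_t]=E'[F]\,\xi+\int_t^TE'\big[Ff(s,Y_s,Z_s)+g_s(Y_s)\dot D_sF\big]ds-\int_t^TE'[FZ_s]\,dW_s, \tag{4}$$

with all terms well defined.

In the notation of [JL], $\dot D=\mathcal K^*\mathcal KD$. So, for square-integrable processes, (4) says that $g(Y)1_{[t,T]}$ has an extended divergence and that (1) holds in $L^2$, as in [JL]. Test functions of polynomial growth are reached by a cut-off. For merely integrable processes, (4) is the $L^1$ form of this duality; compare [QRV].

### Nonlinear noise

Write $\langle y\rangle=\sqrt{1+y^2}$. We make the following assumptions, with a constant $K$.

**(F)** The driver $f=f(s,y)$ is $(\mathcal F_s)$-progressive and $K$-Lipschitz in $y$, the variable $\xi$ is $\mathcal F_T$-measurable, and
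$$\mathcal N:=1+E\xi^2+E\int_0^Tf(s,0)^2ds<\infty .$$

**(G)** $g_s(y)=g(X_s,y)$, where $dX=b_s\,ds+\sigma_s\,dW$ is an $(\mathcal F_s)$-Itô process with $|b|,|\sigma|\le K$. The function $g$ is $C^2$ and, for some $\theta\in[0,1]$,
$$|g|+|g_x|+|g_{xx}|\le K\langle y\rangle^\theta,\qquad |g_y|+|g_{xy}|\le K,\qquad |g_{yy}|\le K\langle y\rangle^{-\theta}.$$

The case $\theta=0$ is $g\in C_b^2$. The case $\theta=1$ includes $\sqrt{1+y^2}$, and $\gamma(x)y$ with $\gamma\in C_b^2$. Time may be a coordinate of $X$.

Drivers $f(s,y)+a_s\cdot z$, with $a$ bounded and $(\mathcal F_s)$-progressive, reduce to (F). Indeed, (4) is then the equation with driver $f(s,y)$ and Brownian motion $W-\int a\,ds$ under the Girsanov measure. That Brownian motion has the representation property. Expectations in the hypotheses and conclusions are then taken under the new measure.

Let $\phi(r,x,y)$ be the flow of $g$:
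$$\partial_r\phi=g(x,\phi),\qquad\phi(0,x,y)=y.$$
Enlarge $(\mathcal F_t)$ to $(\mathcal F_t^+)$ by countably many further independent Brownian motions.

A **test pair** is a $(\mathcal B\vee\mathcal F_t^+)$-progressive pair $(V,\alpha)$, with $\alpha\in L^1(dt\otimes P)$, that has the following two properties.

- **(T1)** $V_t=\phi\big(B_T-B_t,X_t,y_t(B(\ell_1),\dots,B(\ell_N))\big)$ with $\ell_i\in\mathcal D$. Here $y_t(\cdot)$ is $(\mathcal F^+_t)$-progressive and locally Lipschitz, with $|y_t(\zeta)|+|\nabla y_t(\zeta)|\le Ce^{C|\zeta|}$ for some constant $C$.
- **(T2)** For each $F\in\mathcal S$, the process $E'[FV_t]+\int_0^tE'[F\alpha_s+g_s(V_s)\dot D_sF]\,ds$ is an $(\mathcal F_t^+)$-martingale.

Thus $V$ is a regular solution of the equation with drift $\alpha$. An **entropy solution** is a solution such that, for every test pair and every $t$,

$$E|Y_t-V_t|\le E|\xi-V_T|+E\int_t^T|f(s,Y_s)-\alpha_s|\,ds.\tag{5}$$

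**Theorem 1.** *Let $H\in(0,1)$ and $T>0$, and assume (F) and (G).*

*(a) Equation (1) has exactly one entropy solution $(Y,Z)$. Moreover $Y\in C([0,T];L^1)$, and $Y_t$ and, for a.e. $t$, $Z_t$ are $\mathcal F_t\vee\mathcal B_t$-measurable.*

*(b) If $\theta=0$, then $\sup_tEY_t^2+E\int_0^T|Z_s|^2ds\le C\mathcal N$. In particular, (1) holds in $L^2$ with the extended divergence of [JL].*

*(c) If $Y'$ is the entropy solution with data $(\xi',f')$, then*
$$E(Y_t-Y'_t)^+\le e^{K(T-t)}\Big(E(\xi-\xi')^++E\int_t^T(f-f')^+(s,Y'_s)\,ds\Big).$$

*(d) Let $\theta=0$. Let $(\hat Y,\hat Z)$ be any solution such that $\hat Y_s$ has a Malliavin derivative in $\omega\in\Omega'$, with $E\int_0^T(\hat Y_s^2+|D\hat Y_s|^2)\,ds<\infty$. If the traces $D\hat Y_s\cdot\dot e^n_s$, $n\ge1$, are uniformly integrable on $[0,T]\times\Omega$, then $(\hat Y,\hat Z)=(Y,Z)$.*

Part (d) says that regular solutions are automatically entropy solutions. For $H>1/2$, its hypothesis holds for functionals of $B$ and $W$ with $\sup_{r,s}E|D_r\hat Y_s|^2<\infty$ and $\hat Y\in L^2$. Indeed, the trace is then $\int_0^T D_r\hat Y_s\,k_n'(r-s)\,dr$, which is bounded in $L^2$.

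**Corollary 2.** *Let $H\in(0,1)$ and $g\in C_b^2$.*

*(i) If $f$ is deterministic and satisfies (F), and $x_0\in\mathbb R$, then*
$$x_t=x_0+\int_0^tf(s,x_s)\,ds+\int_0^tg(s,x_s)\,\delta B_s$$
*has an adapted, square-integrable solution on all of $[0,T]$.*

*(ii) Let $X^{t,x}$ be a diffusion with bounded Lipschitz coefficients, generator $\mathcal L$ and semigroup $Q_t$. Let $\Phi(x)$ and $f(s,x,y)$ be Borel, with $f$ uniformly Lipschitz in $y$, and with $\Phi$ and $\sup_s|f(s,\cdot,0)|$ of polynomial growth. Let $Y^{t,x}$ be the entropy solution with data $\Phi(X^{t,x}_T)$, $f(s,X^{t,x}_s,y)$ and $g(s,X^{t,x}_s,y)$.*

*Then $\mathbf u(t,x)=Y^{t,x}_t$ is a mild solution of $-d\mathbf u=(\mathcal L\mathbf u+f(t,x,\mathbf u))\,dt+g(t,x,\mathbf u)\,\delta B_t$. That is,*
$$\mathbf u(t,x)=Q_{T-t}\Phi(x)+\int_t^TQ_{s-t}[f(s,\cdot,\mathbf u(s,\cdot))](x)\,ds+\int_t^TQ_{s-t}[g(s,\cdot,\mathbf u(s,\cdot))](x)\,\delta B_s .$$

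### Linear noise with a random coefficient

Let $\gamma$ be $(\mathcal F_t)$-progressive with $\int_0^T\gamma_s^2ds<\infty$ a.s. Assume that almost every path satisfies hypothesis (H1) of [JL], that each $\gamma1_{[0,t]}$ is a Wiener integrand for $B$. Precisely, we use a progressive $\mathfrak H$-valued process $\Gamma_t=\int_0^t\gamma\,dh$ such that
$$\Gamma_t\cdot\ell=\int_0^t\gamma_s\dot\ell(s)\,ds\quad(\ell\in\mathcal D),\qquad \Gamma_s-\Gamma_t\in\mathfrak H_t\quad(s\ge t).$$
Put $\mathcal E_t=\exp(B(\Gamma_t)-\frac12|\Gamma_t|^2)$ and $(\mathsf T_tG)(\omega)=\mathcal E_t(\omega)\,G(\omega-\Gamma_t)$.

**Theorem 3.** *Let $H\in(0,1)$ and $g_s(y)=\gamma_sy$. Let $f(s,y,z)$ be $(\mathcal F_s)$-progressive and uniformly Lipschitz in $(y,z)$. Let $\xi$ be $\mathcal F_T$-measurable, with*
$$E\Big[e^{|\Gamma_T|^2}\xi^2+\int_0^Te^{|\Gamma_s|^2}f(s,0,0)^2ds\Big]<\infty .$$
*Then (1) has exactly one solution with $(\mathsf T_tY_t,\mathsf T_tZ_t)\in L^2(dt\otimes P)$. It has the measurability stated in Theorem 1(a).*

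In the setting of [JL], $|\Gamma_t|$ is deterministic and bounded. The hypothesis on the data is then theirs, and the uniqueness class contains their class $L^{2,*}$.

## 3. The flow and an $L^1$ inequality

Until Section 8 we assume (F) and (G), and we often suppress the arguments $s$ and $X_s$. Unless stated otherwise, $C$ depends only on $K,T,H$ and the dimensions of $X$ and $W$.

With $\varrho(r)=C|r|e^{C|r|}$, the flow satisfies

$$\begin{gathered}|\phi-y|+|\phi_x|+|\phi_{xx}|\le\varrho(r)\langle y\rangle^\theta,\qquad|\phi_y-1|+|\phi_{xy}|\le\varrho(r),\qquad|\phi_{yy}|\le\varrho(r)\langle y\rangle^{-\theta},\\ |g_y(x,\phi)-g_y(x,y)|\le K^2|r|,\qquad \phi_y>0,\qquad\phi_y\,g(x,y)=g(x,\phi).\end{gathered}\tag{6}$$

To see this, note first that $e^{-K|r|}\le\langle\phi\rangle/\langle y\rangle\le e^{K|r|}$. Each of $\phi_y-1$, $\phi_x$, $\phi_{yy}$, $\phi_{xy}$, $\phi_{xx}$ vanishes at $r=0$ and solves $\partial_r\psi=g_y\psi+S$. The sources are, respectively,
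$$g_y,\quad g_x,\quad g_{yy}\phi_y^2,\quad(g_{xy}+g_{yy}\phi_x)\phi_y,\quad g_{xx}+2g_{xy}\phi_x+g_{yy}\phi_x^2,$$
with symmetrized tensor products. Gronwall's lemma gives the first line of (6). The second line follows from $|gg_{yy}|\le K^2$ and the flow property.

We also use an elementary fact. Let $w$ be continuous on $\mathbb R^N$, and let $G$ be locally Lipschitz with $G=0$ on $\{w=0\}$. Then $1_{w>0}G$ is locally Lipschitz, with gradient $1_{w>0}\nabla G$ a.e. Hence, for $a\in\mathbb R^N$ and $\Psi\in C^1$,

$$\int1_{w>0}\,(G\,a\cdot\nabla\Psi-a\cdot\nabla G)\,e^{-\Psi}d\zeta=0,\tag{7}$$

provided $G$, $G\nabla\Psi$ and $\nabla G$ are integrable against $e^{-\Psi}$. The same holds with $1_{w<0}$.

**Lemma 4.** *Any two test pairs satisfy*
$$E(V_t-V'_t)^+\le E(V_T-V'_T)^++E\int_t^T1_{V_s>V'_s}(\alpha_s-\alpha'_s)\,ds .$$

*Proof.* We may use the same orthonormal $\ell_1,\dots,\ell_N$ in (T1) for both pairs. Put $\zeta=(B(\ell_i))_i$ and $e_s=(\ell_i\cdot h_s)_i$. A bar denotes integration over the Gaussian directions orthogonal to the $\ell_i$. Set
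$$w=\overline{V-V'},\qquad G=\overline{g(V)-g(V')}.$$

Since $\phi_y>0$, the difference $V-V'$ has the sign of $y(\zeta)-y'(\zeta)$. This sign does not depend on the integrated directions. So $w$ has the same sign, and $G=0$ on $\{w=0\}$. By (6), $w$ and $G$ are locally Lipschitz in $\zeta$, and they and their gradients grow at most exponentially.

Apply (T2) with $F=\varphi(\zeta)$ and integrate by parts in $\zeta$. This shows that
$$w_t+\int_0^t\big(\overline{\alpha-\alpha'}+G\,\zeta\cdot\dot e_s-\dot e_s\cdot\nabla G\big)ds\tag{8}$$
is a martingale for $\sigma(\zeta)\vee\mathcal F^+_t$. It has a continuous version, and $w$ is of class (D).

Apply Tanaka's formula to $w^+$, localize and drop the local time. The terms containing $G$ have zero expectation by (7) with $\Psi=|\zeta|^2/2$. The bars can be removed because $w$ and $V-V'$ have the same sign. ∎

## 4. A viscous approximation

Fix $n$, and write $N=2n+1$ and $e=e^n$. In Sections 4 and 5 we truncate $\xi$ and $f(s,0)$ at $\pm n$, leaving $f(s,y)-f(s,0)$ unchanged. This does not increase $\mathcal N$.

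Let $\beta$ be a block of $N$ of the auxiliary Brownian motions, with disjoint blocks for different $n$. Let $\Pi_R$ be the projection of $\mathbb R^N$ onto the closed ball of radius $R\ge2$. For $\varepsilon\in(0,1)$ and $\zeta\in\mathbb R^N$, put
$$\varpi_s(\zeta)=\dot e_s\cdot\Pi_R(\zeta+\varepsilon\beta_s).$$
Gradients are taken in $\zeta$.

**Lemma 5.** *There are jointly measurable, $(\mathcal F_t^+)$-progressive fields $u,z,q$ with the following properties. The field $u_t(\zeta)$ is continuous in $t$ and Lipschitz in $\zeta$ with a deterministic constant. Also*
$$|u|\le C_ne^{C_nR},\qquad\sup_\zeta E\int_0^T(|z|^2+|q|^2)\,ds<\infty,$$
*with $C_n$ independent of $\varepsilon$ and $R$. For a.e. $\zeta$, with $p_s=\dot e_s\cdot\nabla u_s$,*
$$-du=\big[f(u)+g(u)\varpi-g_y(u)\,p\big]ds-z\,dW-q\,d\beta,\qquad u_T=\xi.\tag{9}$$

*Proof.* For $M>0$ and each $\zeta$, solve the BSDE with terminal value $\xi$ and driver
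$$f(y)+g(y)\varpi_s(\zeta)-\varepsilon^{-1}g_y(y)\,\dot e_s\cdot\Pi_M(q).\tag{10}$$
This driver is globally Lipschitz, so the standard theory [EPQ] applies. In this proof $C'$ may depend on $n,R,\varepsilon$, but not on $M$ or $\zeta$.

The last term of (10) is a bounded vector times $q$. Girsanov's theorem and Gronwall's lemma therefore give $|u|\le C_ne^{C_nR}$.

Itô's formula for $u^2$ then gives $E[\int_\tau^T(|z|^2+|q|^2)\,ds\mid\mathcal F^+_\tau]\le C'$ for all stopping times $\tau$. The John–Nirenberg inequality yields
$$E\Big[\exp\Big(\frac1{2C'}\int_t^T|q|^2ds\Big)\Bigm|\mathcal F_t^+\Big]\le2 .$$
So each conditional exponential moment of $\int_t^T|q|\,ds$ is bounded uniformly in $M$ and $\zeta$.

The difference $u(\zeta)-u(\zeta')$ solves a linear BSDE with zero terminal value. Its source is at most $C'|\zeta-\zeta'|$, its $q$-coefficient is at most $C'$, and its $y$-coefficient is at most $C'(1+|q(\zeta)|)$. The formula for linear BSDEs and Cauchy–Schwarz give
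$$|u_t(\zeta)-u_t(\zeta')|\le C'|\zeta-\zeta'|.$$
Since $(z,q)$ is $L^2$-continuous in $\zeta$, jointly measurable versions exist.

By uniqueness and the independence of the increments of $\beta$, we have $u_t(\zeta)=\mathsf u_t(\zeta+\varepsilon\beta_t)$ for an $\mathcal F_t$-measurable field $\mathsf u_t$. Hence, for $\chi\in C_c^\infty$, the continuous semimartingale $\int u_t(\zeta)\chi(\zeta+\varepsilon\beta_t)\,d\zeta$ is independent of $\beta$. Its bracket with $\beta$ therefore vanishes:
$$\int\big[q_t(\zeta)\chi(\zeta+\varepsilon\beta_t)+\varepsilon u_t(\zeta)\nabla\chi(\zeta+\varepsilon\beta_t)\big]d\zeta=0 .$$
Thus $q=\varepsilon\nabla u$ a.e., and $|q|\le C'$. For $M>C'$ the truncation $\Pi_M$ is inactive, and (9) follows. ∎

For a deterministic $C^1$ function $\kappa$, put $\tilde u_s=\phi(\kappa_s,X_s,u_s)$. Itô's formula and the last identity in (6) give

$$-d\tilde u=\big[f(\tilde u)+g(\tilde u)(\varpi-\dot\kappa)-\dot e\cdot\nabla (g(\tilde u))+\mathcal R_s(\kappa_s)\big]ds-(\phi_yz+\sigma^*\phi_x)\,dW-\phi_yq\,d\beta.\tag{11}$$

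Here, with $\phi$ and its derivatives evaluated at $(r,X_s,u_s)$,

$$\begin{aligned}\mathcal R_s(r)={}&\phi_yf(u)-f(\phi)+\phi_y\big(g_y(\phi)-g_y(u)\big)p\\&-\phi_x\cdot b-\tfrac12\operatorname{tr}(\sigma\sigma^*\phi_{xx})-\phi_{xy}\cdot\sigma z-\tfrac12\phi_{yy}(|z|^2+|q|^2).\end{aligned}$$

Let $\eta$ be the even function with $\eta(0)=1$ and $\eta''=\langle y\rangle^{-\theta}$. Since $\eta''\le1$ and $\eta'$ is concave on $[0,\infty)$,
$$\langle y\rangle\le C\eta,\qquad\eta\le1+y^2/2,\qquad(\eta')^2\le2\eta,\qquad\langle y\rangle|\eta'|\le C\eta .$$
Using (6) and $|z|\le\langle u\rangle+\eta''(u)|z|^2$, we obtain

$$|\mathcal R_s(r)|\le\varrho(r)\Lambda_s,\qquad\Lambda_s:=|f(s,0)|+\eta(u_s)+|p_s|+\eta''(u_s)(|z_s|^2+|q_s|^2).\tag{12}$$

## 5. The dimension-free estimate

Under $E$, the variable $\zeta$ is now $P_n\omega$, a standard Gaussian vector.

**Proposition 6.** *One can choose $R$ and $\varepsilon$, depending only on $n$ and the structural constants, so that the following hold with $C$ independent of $n$:*

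$$\sup_tE\,\eta(u_t)+E\int_0^T\Lambda_s\,ds\le C\mathcal N,\tag{13}$$

$$E|\ell\cdot\nabla u_t|\le C\mathcal N\sup_{s\ge t}|\ell\cdot(e_s-e_t)|+|\ell|/n\qquad(\ell\in\mathbb R^N),\tag{14}$$

$$E\int_0^T\langle u_s\rangle\,|\varpi_s-\zeta\cdot\dot e_s|\,ds\le1/n.\tag{15}$$

*Proof.* Write $o(1)$ for a bound, depending only on $n,R,\varepsilon$ and the structural constants, that tends to zero when first $\varepsilon\to0$ and then $R\to\infty$, with $n$ fixed.

**Step 0: weights.** Define $\Psi$ by $\Psi(0)=0$ and $\nabla\Psi=\Pi_R$. Let $\mu(d\zeta)=(2\pi)^{-N/2}e^{-\Psi}d\zeta$. Choose $C_1\ge K$ with $|\eta'g|\le C_1\eta$, and set
$$A_t=\exp\Big(C_1\varepsilon\int_0^t|\beta_s||\dot e_s|\,ds\Big),\qquad\mathbf m_t[G]=E\Big[A_t\int G\,d\mu\Big].$$

Since $\Psi\le|\zeta|^2/2$ and $A\ge1$, we have $EG\le\mathbf m_t[G]$ for $G\ge0$. The variable $A_T$ has all moments, so the stochastic integrals below are martingales. Moreover $EA_T=1+o(1)$, $\mu(\mathbb R^N)=1+o(1)$, and
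$$\int_{|\zeta|\ge R-1}(1+|\zeta|)\,d\mu\le C_nR^{N+1}e^{-(R-1)^2/2}.$$
Together with the bound on $u$ in Lemma 5, this gives

$$\sup_s\mathbf m_s\Big[(1+\|u\|_\infty)\big(\varepsilon|\beta_s|+(1+|\zeta|)1_{|\zeta|+\varepsilon|\beta_s|>R-1}\big)\Big]=o(1).\tag{16}$$

In particular, the left side of (15) is $o(1)$.

Put $\delta_\mu G=G\,\dot e\cdot\Pi_R(\zeta)-\dot e\cdot\nabla G$ and $\nu=\varpi-\dot e\cdot\Pi_R(\zeta)$. Then $|\nu|\le\varepsilon|\beta||\dot e|$, and the driver in (9) equals $f(u)+\delta_\mu (g(u))+g(u)\nu$.

**Step 1: energy.** Apply Itô's formula to $A\,\eta(u)$. The term $\eta'g\nu$ is absorbed by $dA$. We have $|\eta'f|\le C\eta+f(s,0)^2$. Integration by parts gives
$$\int\eta'(u)\,\delta_\mu (g(u))\,d\mu=\int\eta''(u)g(u)\,p\,d\mu\le K\int|p|\,d\mu .$$
Let $L(t)=\int_t^T\mathbf m_s[\Lambda_s]\,ds$. Once the $o(1)$ terms are small, Gronwall's lemma gives

$$\mathbf m_t[\eta(u_t)]+L(t)\le C\Big(\mathcal N+\int_t^T\mathbf m_s[|p_s|]\,ds\Big).\tag{17}$$

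The right side is finite because $p$ is bounded.

**Step 2: translations.** We compare a translation of $\zeta$ with a displacement along the flow. Fix $t$ and $\ell\in\mathbb R^N$, and take $\tau>0$ with $\tau|\ell|\le1$. On $[t,T]$ define
$$\kappa_s=-\tau\,\ell\cdot(e_s-e_t),\qquad u^\tau=u(\cdot+\tau\ell),\qquad w=u^\tau-\tilde u,\qquad G=g(u^\tau)-g(\tilde u).$$
Then $w_t=u_t^\tau-u_t$ and $|w_T|\le\varrho(\kappa_T)\langle\xi\rangle$. By (9) and (11), the drift of $-w$ is
$$f(u^\tau)-f(\tilde u)+\delta_\mu G+G\,(\nu+\tau\ell\cdot\dot e)+g(u^\tau)J-\mathcal R_s(\kappa_s),$$
where $J=\varpi(\zeta+\tau\ell)-\varpi(\zeta)-\tau\ell\cdot\dot e$. Since $\Pi_R$ is $1$-Lipschitz and is the identity on the ball,
$$|J|\le2\tau|\ell||\dot e|\,1_{|\zeta|+\varepsilon|\beta|>R-1}.$$

Apply Tanaka's formula to $A|w|$. By (7), $\int\operatorname{sgn}(w)\,\delta_\mu G\,d\mu=0$. Since $|G|\le K|w|$, the term $G\nu$ is absorbed by $dA$. Gronwall's lemma, (12) and (16) give
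$$\mathbf m_t[|w_t|]\le e^{KT(1+\tau|\ell|\|\dot e\|_\infty)}\Big(C\mathcal N\varrho(\kappa_T)+\int_t^T\varrho(\kappa_s)\,\mathbf m_s[\Lambda_s]\,ds+\tau|\ell|\,o(1)\Big).$$
Divide by $\tau$ and let $\tau\to0$. We obtain

$$\mathbf m_t[|\ell\cdot\nabla u_t|]\le C\mathcal N|\ell\cdot(e_T-e_t)|+C\int_t^T|\ell\cdot(e_s-e_t)|\,\mathbf m_s[\Lambda_s]\,ds+|\ell|\,o(1).\tag{18}$$

**Step 3: closing the estimate.** Take $\ell=\dot e_t$. The length of this vector diverges with $n$, but by (3) it enters the main terms only through $k_n$:
$$\mathbf m_t[|p_t|]\le C\mathcal N|k_n(T-t)|+C\int_t^T|k_n(s-t)|\,\mathbf m_s[\Lambda_s]\,ds+o(1).$$
Now fix $R$, and then $\varepsilon$, so that every $o(1)$ term above is at most $1/n^2$. Integrating in $t$ and using (17) gives
$$L(t)\le C\mathcal N+C\int_0^{T-t}|k_n(r)|\,L(t+r)\,dr .$$

By (2), there is a $\lambda$ such that $C\int_0^Te^{-\lambda r}|k_n(r)|\,dr\le1/2$ for all $n$. Hence $\sup_te^{\lambda t}L(t)\le2Ce^{\lambda T}\mathcal N$. Now (17) gives (13), and (18) gives (14). ∎

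## 6. Approximate solutions with the full noise

Write $u^n,z^n$ for the fields just constructed, and $\xi_n,f_n$ for the truncated data. Put
$$\Delta_t=B\big((I-P_n)(h_T-h_t)\big),\qquad V^n_t=\phi(\Delta_t,X_t,u^n_t(\zeta)),\qquad Z^n=\phi_yz^n+\sigma^*\phi_x,$$
where the derivatives of $\phi$ are evaluated at $(\Delta_t,X_t,u_t^n)$.

The process $\Delta$ is independent of $\zeta$ and $\mathcal F_T^+$. By (3), its variance is $v(t)=2\int_0^{T-t}(k-k_n)$. So (2) gives

$$\sup_tE\varrho(\Delta_t)\to0,\qquad\int_0^T|\dot v|\,dt\to0.\tag{19}$$

**Proposition 7.** *There are $\alpha^n$ such that $(V^n,\alpha^n)$ is a test pair and*
$$E|V^n_T-\xi|+E\int_0^T|\alpha^n_s-f(s,V^n_s)|\,ds\to0.\tag{20}$$
*The martingale in (T2) has $dW$-integrand $E'[FZ^n]$. Moreover,*
$$\sup_tE|V_t^n-u_t^n|+E\int_0^T|Z^n_s-z^n_s|\,ds\to0.\tag{21}$$

*Proof.* By the flow property, (T1) holds with $y_t(\zeta)=\phi(-\zeta\cdot(e_T-e_t),X_t,u^n_t(\zeta))$.

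For (T2), fix $F\in\mathcal S$, and let $E^\perp$ integrate the Gaussian coordinates other than $\zeta$. We use Gaussian interpolation: if a centered Gaussian vector has an absolutely continuous covariance $\Sigma(s)$, then
$$\tfrac d{ds}E\psi=\tfrac12\sum_{i,j}\dot\Sigma_{ij}\,E\,\partial_{ij}\psi$$
for every $\psi\in C^2$ whose derivatives grow at most exponentially.

Apply this to the vector formed by $\Delta_s$ and the variables $B((I-P_n)\ell_i)$. For fixed $(\zeta,x,y)$ it gives
$$-\partial_sE^\perp[F\phi(\Delta_s,x,y)]=E^\perp\big[(\dot D_sF-\dot e_s\cdot\nabla F)\,g(x,\phi)-\tfrac12\dot v\,F\,(gg_y)(x,\phi)\big].$$

Now apply Itô's formula in $(X_s,u^n_s)$, as in (11). The process $E^\perp[FV^n_s]$ has $dW$-integrand $E^\perp[FZ^n_s]$, and the drift of its negative is
$$E^\perp\Big[F\big\{f_n(V^n)+g(V^n)\varpi+\mathcal R_s(\Delta_s)-\tfrac12\dot v\,(gg_y)(V^n)\big\}+g(V^n)\dot D_sF-\dot e_s\cdot\nabla\big(Fg(V^n)\big)\Big].$$
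Integrate in $\zeta$, and integrate the last term by parts. The stochastic integrands are square integrable, so stochastic Fubini applies. We obtain (T2) with
$$\alpha^n=f_n(V^n)+\mathcal R_s(\Delta_s)-\tfrac12\dot v\,(gg_y)(V^n)+g(V^n)(\varpi-\zeta\cdot\dot e).$$

By the independence of $\Delta$, together with (12), (13) and (15),
$$E\int_0^T|\alpha^n-f_n(V^n)|\,ds\le C\mathcal N\Big(\sup_tE\varrho(\Delta_t)+\int_0^T|\dot v|\,dt\Big)+\frac Cn .$$
Since $V^n_T=\xi_n$ and the truncated data converge in $L^1$, (19) gives (20). Finally, (21) follows from (6), (13) and (19). ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Construction of $Y$.** By Lemma 4, (20) and Gronwall's lemma, $V^n$ is Cauchy in $C([0,T];L^1)$. Let $Y$ be a progressive version of the limit.

The limit does not depend on the auxiliary Brownian motions. Indeed, $V^n$ and $V^{n+1}$ use disjoint blocks, so conditioning gives
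$$E\big|V_t^n-E[V_t^{n+1}\mid\mathcal B\vee\mathcal F_t]\big|\le E|V^n_t-V^{n+1}_t|\to0 .$$
Applying Lemma 4 to $V^n$ and an arbitrary test pair, in both orders, and letting $n\to\infty$ gives (5).

**Construction of $Z$.** By (21), $u^n\to Y$ in $L^1$. For measurable $S\subset[0,T]\times\Omega$, Cauchy–Schwarz and (13) give
$$\int_S|z^n|\le(C\mathcal N)^{1/2}\Big(\int_S\langle u^n\rangle\Big)^{1/2}.$$
So $(z^n)$ is uniformly integrable. Along a subsequence, $z^n$ and $Z^n$ converge weakly in $L^1$ to a progressive process $Z$.

Fix $F\in\mathcal S$. The martingales $M^n$ of (T2) converge in $L^1$, at each time, to
$$M_t=E'[FY_t]+\int_0^tE'[Ff(Y_s)+g(Y_s)\dot D_sF]\,ds .$$
Thus $M$ is an $(\mathcal F_t)$-martingale, and $M=M_0+\int\psi\,dW$ for some $\psi$.

By Doob's inequality, $M^n-M\to0$ uniformly in probability. These martingales are continuous, so the bracket of $M^n-M$ tends to zero in probability. Hence $E'[FZ^n]\to\psi$ in measure, and therefore $\psi=E'[FZ]$. This proves (4).

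Since (4) determines $E'[FZ]$ for every $F$, the process $Z$ is determined by $Y$. It does not depend on the auxiliary Brownian motions.

**Uniqueness, (b) and (c).** Let $Y'$ be any entropy solution. Insert $(V^n,\alpha^n)$ in (5). By (20) and Gronwall's lemma, $V_t^n\to Y'_t$ in $L^1$. So $Y'=Y$, and then $Z'=Z$.

If $\theta=0$, then $\eta=1+y^2/2$. Part (b) follows from (13) by lower semicontinuity.

For (c), apply Lemma 4 to the two approximating sequences and use
$$1_{V>V'}\big(f(V)-f'(V')\big)\le K(V-V')^++(f-f')^+(V').$$
Then pass to the limit and apply Gronwall's lemma.

**Measurability.** Let $\ell\perp\mathfrak H_t$ be a unit vector. Uniformly in $s\ge t$,
$$P_n\ell\cdot(e^n_s-e^n_t)=(P_n\ell-\ell)\cdot(h_s-h_t)\to0 .$$
So (14) gives $E|P_n\ell\cdot\nabla u^n_t|\to0$.

Let $E_\ell$ integrate out the coordinate $B(\ell)$. The one-dimensional Gaussian Poincaré inequality in $L^1$ gives $E|u^n_t-E_\ell u^n_t|\to0$. Hence $Y_t=E_\ell Y_t$. Letting $\ell$ run through an orthonormal basis of $\mathfrak H_t^\perp$ shows that $Y_t$ is $\mathcal F_t\vee\mathcal B_t$-measurable.

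For $Z$, note that the derivation of (4) on $[t,T]$ uses the regularity of $s\mapsto\ell_i\cdot h_s$ only on $[t,T]$. Let $\ell$ be finitely supported, and let $\ell'$ be its projection on $\mathfrak H_t$. Then $(\ell-\ell')\cdot h_s$ is constant on $[t,T]$. So (4) holds on $[t,T]$ for
$$F=e^{iB(\ell)}-e^{-|\ell-\ell'|^2/2}e^{iB(\ell')}=e^{iB(\ell)}-E'[e^{iB(\ell)}\mid\mathcal B_t].$$

For this $F$ we have $E'[FY_s]=0$ when $s\ge t$. Hence $E'[FZ_s]=0$, and so $Z_s=E'[Z_s\mid\mathcal B_t]$, for a.e. $s\ge t$. Let $t\uparrow s$ along the rationals. By separability, the monotone family $(\mathcal B_t)$ has at most countably many discontinuities. This completes (a).

**Proof of (d).** Fix $m$, and put
$$w=\hat Y-V^m,\qquad G=g(\hat Y)-g(V^m),\qquad a=f(\hat Y)-\alpha^m.$$
For $n\ge m$, (3) gives
$$DV^m_s\cdot\dot e_s^n=g(V_s^m)(k_n-k_m)(T-s)+\phi_y\,\dot e^m_s\cdot\nabla u^m_s .$$
So the family $Dw\cdot\dot e^n$ is uniformly integrable. Let a bar integrate out all but the first $2n+1$ Gaussian coordinates. Then $\dot e^n\cdot\nabla\bar w=\overline{Dw\cdot\dot e^n}$ is also uniformly integrable.

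As in (8), the drift of $-\bar w$ is $\bar a+\bar G\,\zeta\cdot\dot e^n-\dot e^n\cdot\nabla\bar G$. Let $j_\tau(y)=\sqrt{y^2+\tau^2}$. Itô's formula, convexity and Gaussian integration by parts give
$$Ej_\tau(\bar w_t)\le Ej_\tau(\bar w_T)+E\int_t^T\big(|a|+j_\tau''(\bar w)\,|\bar G|\,|\dot e^n\cdot\nabla\bar w|\big)ds .$$

Since $g$ is bounded, $j_\tau''(\bar w)|\bar G|$ converges boundedly and in measure to $j''_\tau(w)|G|$ as $n\to\infty$. The limit is at most $Kj_\tau''(w)|w|$. This is bounded by $K$ and tends to zero pointwise as $\tau\to0$.

By uniform integrability, the last term therefore vanishes when $n\to\infty$ and then $\tau\to0$. So $\hat Y$ satisfies (5) for every pair $(V^m,\alpha^m)$. This is all the uniqueness argument used. ∎

**Proof of Corollary 2.** For (i), reverse time and apply Theorem 1 with trivial $(\mathcal F_t)$ and $X_s=s$.

For (ii), let $(\mathcal F_t)$ be the Brownian filtration, and set $X^{t,x}_s=x$ for $s\le t$. The parameters $R,\varepsilon,M$ do not depend on $(t,x)$. By the Markov property of the Lipschitz BSDE (10),
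$$u^n_s(\zeta)=\mathsf u^n(s,X^{t,x}_s,\zeta+\varepsilon\beta_s)\qquad(s\ge t),$$
for one Borel function $\mathsf u^n$ independent of $(t,x)$.

Let $\mathbf u^n(s,x)\in L^1(\Omega')$ be the average of $\mathsf u^n(s,x,\zeta+\varepsilon\beta_s)$ over $\beta$. Then $\mathbf u^n(s,X^{t,x}_s)\to Y^{t,x}_s$ in $L^1$. Taking $s=t$ shows that $\mathbf u^n(t,x)\to\mathbf u(t,x)$ in $L^1(\Omega')$ at every point. Consequently $Y^{t,x}_s=\mathbf u(s,X_s^{t,x})$.

The stochastic integral in (4) is the martingale increment $M_T-M_t$. Taking the expectation over $W$ gives the duality relation that defines the mild equation. Its terms are square integrable by (b). ∎

## 8. Proof of Theorem 3

The method is that of [Bu, JL], with one change. We anchor the shift at the time where the filtration of $W$ starts, whereas [JL] anchor it at the time where $\xi$ is prescribed. This keeps a random shift adapted.

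The process $\Gamma$ does not depend on $\omega\in\Omega'$. So $\mathsf T_t$ is invertible, and the Cameron–Martin theorem gives

$$E'[F(\cdot-\Gamma_t)\,\mathsf T_tG]=E'[FG].\tag{22}$$

In the filtration $\mathcal B\vee\mathcal F_t$, consider

$$\tilde Y_t=\mathcal E_T\xi+\int_t^T\mathcal E_s\,f\big(s,\tilde Y_s/\mathcal E_s,\tilde Z_s/\mathcal E_s\big)\,ds-\int_t^T\tilde Z_s\,dW_s.\tag{23}$$

Its driver has the same Lipschitz constant as $f$. Its data are square integrable because $E'\mathcal E_s^2=e^{|\Gamma_s|^2}$. So it has a unique square-integrable solution. If $(\tilde Y,\tilde Z)=(\mathsf TY,\mathsf TZ)$, the driver equals $\mathsf T_s[f(s,Y_s,Z_s)]$.

*Existence.* Put $(Y_t,Z_t)=\mathsf T_t^{-1}(\tilde Y_t,\tilde Z_t)$. This pair is integrable by (22). For $F\in\mathcal S$, the process $F(\cdot-\Gamma_t)$ is bounded, adapted and absolutely continuous, with derivative $-\gamma_t(\dot D_tF)(\cdot-\Gamma_t)$. Apply the product rule to $F(\cdot-\Gamma_t)\tilde Y_t$, take $E'$ and use (22). The result is (4).

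*Uniqueness.* Let $(Y,Z)$ be a solution in the stated class. Take $F=e^{iB(\ell)}$ with $\ell$ finitely supported. Then
$$\dot D_sF=i\dot\ell(s)F,\qquad E'[F\,\mathsf T_tG]=e^{i\ell\cdot\Gamma_t}E'[FG].$$
Apply the product rule to $e^{i\ell\cdot\Gamma_t}E'[FY_t]$, using (4). The two terms containing $\gamma$ cancel. What remains is (23) for $(\mathsf TY,\mathsf TZ)$, tested against $F$. Countably many such $F$ separate $L^1(\Omega')$. So $(\mathsf TY,\mathsf TZ)$ is the solution of (23).

*Measurability.* Fix $t$, and apply $\mathsf T_t^{-1}$ to (23) on $[t,T]$. Its shift and its multiplier are $\mathcal B\vee\mathcal F_t$-measurable, so it commutes with the stochastic integral. Also
$$\mathsf T_t^{-1}\mathcal E_s=\exp\big(B(\Gamma_s-\Gamma_t)-\tfrac12|\Gamma_s-\Gamma_t|^2\big).$$
We obtain (23) with $\Gamma_s-\Gamma_t\in\mathfrak H_t$ in place of $\Gamma_s$.

The data of this equation depend on $\omega$ only through $\mathcal B_t$. So does its unique solution that is square integrable conditionally on $\mathcal B\vee\mathcal F_t$. For $s\ge t$, the pair $(Y_s,Z_s)$ is recovered from that solution by the inverse transformation for $\Gamma_s-\Gamma_t$, so it has the same property. Conclude as in Section 7. ∎
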